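\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\TV}{\mathrm{TV}}

\title{Harris Recurrence of Fluid Networks with Feedback and Arbitrary L\'evy Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable L\'evy-driven fluid network converges weakly to a unique invariant law.
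Kella and Ramasubramanian, who proved this, left positive Harris recurrence undecided.
We show that it can fail, even for Brownian input, and that it holds generically: for every Harrison--Reiman reflection matrix and every integrable L\'evy noise, the network is positive Harris recurrent and converges in total variation for Lebesgue-almost every stable mean vector.
No condition is imposed on the rank of the noise or on the regularity of its jumps.
For Brownian, spectrally positive, and finite-variation inputs, the exceptional means lie in finitely many hyperplanes.
There are no exceptions for spectrally positive input that is not confined to a proper subspace after centering.
Moments of the positive jumps give polynomial and exponential rates.
As an application, the gaps of any stable finite system of colliding Brownian particles are exponentially ergodic, whichever ranks have zero volatility.

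\medskip
\noindent\textbf{Keywords:} reflected L\'evy process, stochastic fluid network, Harris recurrence, degenerate noise, minorization, competing particles

\smallskip
\noindent\textbf{MSC classification:} Primary: 60J25, 60K25; secondary: 60G51, 60J60
\end{abstract}

\section{Introduction}\label{sec:intro}

A fluid network consists of finitely many buffers, each drained by a server that forwards fixed fractions of its output to other buffers.
When the net input has stationary independent increments, the vector of contents is a L\'evy process reflected in the orthant in the sense of Harrison and Reiman \cite{HR}.
The same equation describes heavy-traffic limits of single-class queueing networks and the gaps between colliding particles.

Under the natural load condition, Kella and Ramasubramanian \cite{KR} proved that the contents converge in distribution, from every initial state, to a unique invariant law.
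Immediately after this result they point out that they have not shown positive Harris recurrence.
The difference matters.
Exact coupling and convergence of the probabilities of arbitrary events rest on the Harris property and do not follow from weak convergence.

Two features make the question difficult.
With feedback, two copies of the network driven by one input may approach each other without ever meeting, because the buffers need never be empty together.
The input may also supply no density with which to close the remaining gap: it can have rank one, or move on a lattice.
Any smoothing must then be produced by the reflection.
We determine how generally this happens.

\subsection{Main results and approach}

Our main result is that, for any routing and any noise, positive Harris recurrence and convergence in total variation hold for almost every stable mean vector (Theorem~\ref{thm:main}).
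For the usual classes of inputs we give the excluded means explicitly, and often there are none (Theorem~\ref{thm:explicit} and Corollary~\ref{cor:all}).
The proof also gives convergence rates (Theorem~\ref{thm:rates}).
Some exclusion is necessary: we exhibit a two-station network with compound Poisson input and a four-station network with Brownian input that are stable but not Harris recurrent (Theorem~\ref{thm:counter}).
For colliding Brownian particles with arbitrary, possibly vanishing, volatilities we remove all exceptions (Theorem~\ref{thm:particles}).

The argument uses the fact that a regulator depends on the order in which increments arrive.
We cut a piece of input at a random time, place the first part before a boundary contact at one station, and place the second part after it.
The total input is unchanged, but the regulator of that station changes by a bi-Lipschitz function of a linear projection of the first part.
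We show that this projection has a conditional density, given the total, for almost every mean (Proposition~\ref{prop:spread}).

The stations are then treated one at a time.
A convexity argument finds a station that can be filled while the others are kept small (Lemma~\ref{lem:remove}).
While it is full, the others form an autonomous smaller network.
By induction, this smaller network forgets its initial state \emph{jointly with the total input it receives}.
This joint form of minorization (Proposition~\ref{prop:minor}) lets us smooth a new coordinate without disturbing those already treated.

\subsection{Related literature}

For reflected Brownian motion with nonsingular covariance, positive recurrence and exponential ergodicity are classical \cite{HW,DW,BL}.
Atar and Budhiraja \cite{AB} treat constrained jump-diffusions and obtain Harris recurrence under additional communicability conditions.
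Without a nondegenerate Brownian part, convergence in total variation is known in two structured cases.
Kella \cite{Kella96} treats independent subordinator inputs with constant drain rates, where the origin has positive stationary mass.
Kaspi and Kella \cite{KK} and Kella \cite{Kella97} treat feedforward networks, where copies with a common input meet in finite time.
For general routing, tightness and stationary versions are due to Kella and Whitt \cite{KW}; see also \cite{KLL}.
The closest general result is \cite{KR}, and we know of no later result on Harris recurrence at that level of generality.

Ichiba and Karatzas \cite{IK} study three competing particles, some of whose ranks have zero volatility.
When only the middle rank is diffusive, they prove exponential convergence of the gaps in total variation; the invariant law is computed in \cite{FIKR}.
They propose the extension to four or more particles.
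Theorem~\ref{thm:particles} settles the part of that problem concerning ergodicity of the gaps.

Several ingredients have precedents.
Pang and You \cite{PY} obtain a minorization for a two-dimensional reflected equation with stable noise by showing that a displacement made before a boundary contact acts on the unforced coordinate through a monotone bi-Lipschitz map, and then changing variables.
We use this device in the last step of Proposition~\ref{prop:minor}.
Their displacement is a jump size with a density, which is not available here.
Minorization of a chain together with an additive component appears in Ney and Nummelin \cite{NN}.
Our conditional density estimate combines Kallenberg's representation of exchangeable increments \cite{Kallenberg}, Esseen's concentration estimate \cite{Esseen}, and averaging over a parameter as in Kaufman's proof of the projection theorem \cite{Kaufman}.

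\subsection{Organization and notation}

Section~\ref{sec:model} defines the network and states the results.
Section~\ref{sec:spread} proves the conditional density estimates, and Section~\ref{sec:minor} constructs the minorization.
Section~\ref{sec:harris} deduces recurrence and rates.
Section~\ref{sec:examples} treats the counterexamples and the particle systems, and Section~\ref{sec:conclusion} concludes.
The appendices contain the pathwise comparisons and the concentration estimate.

Inequalities between vectors are coordinatewise.
We write $[d]=\{1,\dots,d\}$, and $x_J$ and $R_J$ for the subvector and principal submatrix indexed by $J\subseteq[d]$.
For a path $x$, put $\|x\|_T=\sup_{t\le T}|x(t)|$.
Lebesgue measure restricted to an interval $I$ is $\Leb_I$, and $\|\cdot\|_{\TV}$ is the supremum over Borel sets.
One measure \emph{dominates} another if it is at least as large on every Borel set.

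\section{The reflected L\'evy process and main results}\label{sec:model}

\subsection{Dynamics and pathwise properties}

Let $Q$ be a nonnegative $d\times d$ matrix with spectral radius less than one, and put $R=\mathrm{Id}-Q$.
Let $X^0$ be an integrable, centered L\'evy process in $\R^d$, with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$.
The input is $X(t)=X^0(t)+\mu t$.
For $z\in\R_+^d$, the content $Z$ and the nondecreasing regulator $L$ satisfy
\begin{equation}\label{eq:sp}
Z(t)=z+X(t)+RL(t)\ge0,\qquad L(0)=0,\qquad \int_0^\infty Z_i(t)\dd L_i(t)=0\quad(i\in[d]).
\end{equation}

We use the following standard facts \cite{HR}, \cite[Section~14.2]{Whitt}.
For every c\`adl\`ag input, \eqref{eq:sp} has a unique solution, which is a Lipschitz function of $z+X$ in the uniform norm.
The regulator is the least nonnegative nondecreasing c\`adl\`ag function $\widehat L$ with $z+X+R\widehat L\ge0$; we call such functions \emph{feasible}.
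It satisfies
\begin{equation}\label{eq:fixed}
L_i(t)=\sup_{s\le t}\bigl[(QL(s))_i-z_i-X_i(s)\bigr]^+.
\end{equation}
The process $Z$ is Markov, and we denote its semigroup by $P_t$.
The mean $\mu$ is \emph{stable} if $R^{-1}\mu<0$.
In that case there is a unique invariant law $\pi$, and $P_t(z,\cdot)\to\pi$ weakly for every $z$ \cite[Section~2]{KR}.

For $J\subseteq[d]$, the \emph{subnetwork} $J$ is the solution $(Z^{J,z},L^{J,z})$ of \eqref{eq:sp} with data $R_J$, $X_J$, and $z\in\R_+^J$.
Note that $R_J^{-1}=\sum_{n\ge0}Q_J^n\ge\mathrm{Id}$.
For $i\in J$, define the linear functional
\[
\ell_{J,i}(x):=(R_J^{-1}x_J)_i,
\]
regarded as a function on $\R^d$ or on $\R^J$.
Its coefficients are nonnegative, and
\begin{equation}\label{eq:workload}
\ell_{J,i}(Z^{J,z}(t))=\ell_{J,i}(z)+\ell_{J,i}(X(t))+L_i^{J,z}(t).
\end{equation}
We call the finitely many real L\'evy processes $\ell_{J,i}(X)$ the \emph{projections} of the input.

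The next two propositions are variants of the bounds in \cite{KW}.
They are proved in Appendix~\ref{app:path}.

\begin{proposition}[Pathwise comparisons]\label{prop:compare}
The following hold for every input path.
\begin{enumerate}
\item[(i)] If $z\le z'$, then $0\le L^{J,z}-L^{J,z'}\le R_J^{-1}(z'-z)$.
\item[(ii)] If $z'=z+\delta e_i$ with $\delta>0$, and $L_i^{J,z'}(t)>0$, then $L_i^{J,z}(t)-L_i^{J,z'}(t)\ge\delta$.
\item[(iii)] If $J'\subseteq J$, then $R_{J'}^{-1}(Z^{J,z})_{J'}\le R_{J'}^{-1}Z^{J',z_{J'}}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Uniform domination]\label{prop:dom}
Let $J\ne\emptyset$, and let $X$ be any integrable L\'evy process whose mean $v$ satisfies $R_J^{-1}v_J<0$.
There are $b\in(0,\infty)^J$, an adapted process $M$, and a finite random variable $M_\infty$ such that $N(z):=\max_{j\in J}\ell_{J,j}(z)/b_j$ satisfies
\begin{equation}\label{eq:dom}
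N(Z^{J,z}(t))\le(N(z)-t)^++M(t),\qquad \Pp(M(t)>r)\le\Pp(M_\infty>r),
\end{equation}
for all $z\in\R_+^J$ and $t,r\ge0$.
Under the respective moment conditions \eqref{eq:poly} and \eqref{eq:exp} below, $M_\infty$ has a finite $p$th moment or a finite exponential moment.
\end{proposition}

On $\R_+^J$, the function $N(z)$ is bounded above and below by positive multiples of $|z|$.

\subsection{Harris recurrence and convergence rates}

The process is \emph{positive Harris recurrent} if it has an invariant probability measure $\pi$ and, from every initial state, almost surely spends infinite time in each Borel set of positive $\pi$-measure.

\begin{theorem}[Harris recurrence for almost every mean]\label{thm:main}
For every $R$ and $X^0$ as above, there is a Lebesgue-null set $\cN\subset\R^d$ such that, for every stable $\mu\notin\cN$, the process $Z$ is positive Harris recurrent and
\[
\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|_{\TV}=0,\qquad z\in\R_+^d.
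\]
Moreover, if $J_0$ is the set of stations that are empty $\pi$-almost surely, then $\pi$ has a nonzero absolutely continuous part with respect to Lebesgue measure on the face $\{z\in\R_+^d:z_{J_0}=0\}$.
\end{theorem}

To describe $\cN$, let $V$ be the linear span of the range of $\Sigma$ and the support of $\nu$.
This is the smallest subspace containing the paths of $X^0$.
Suppose that $i\ne j$ belong to $J$, and that on $V$ we have $\ell_{J,i}=c\,\ell_{J,j}\not\equiv0$ for some $c>0$.
Then we call
\[
\{\mu\in\R^d:\ell_{J,i}(\mu)=c\,\ell_{J,j}(\mu)\}
\]
a \emph{resonance hyperplane}.
It is a proper hyperplane because the rows of $R_J^{-1}$ are linearly independent.
Let $\cH$ be the union of the finitely many resonance hyperplanes.
The set $\cH$ is empty if $V=\R^d$, and also if $V$ is a generic subspace of dimension at least two.

A real L\'evy process $Y$ satisfies the Hartman--Wintner condition if
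\begin{equation}\label{eq:HW}
\psi(\xi):=-\log\bigl|\E\e^{\ii\xi Y(1)}\bigr|\quad\text{satisfies}\quad
\psi(\xi)/\log|\xi|\to\infty\quad(|\xi|\to\infty).
\end{equation}

\begin{theorem}[Explicit exceptional sets]\label{thm:explicit}
Suppose that each projection either has no negative jumps, or has infinite variation and satisfies \eqref{eq:HW}.
Then Theorem~\ref{thm:main} holds with $\cN=\cH$.
If finite variation is allowed as a third alternative, it holds with $\cN$ a finite union of hyperplanes.
\end{theorem}

Since the functionals $\ell_{J,i}$ are nonzero and have nonnegative coefficients, we obtain the following.

\begin{corollary}[Every stable mean]\label{cor:all}
Suppose that $V=\R^d$, and that either $\nu$ is concentrated on $\R_+^d$ or $X^0$ is $\alpha$-stable with $1<\alpha\le2$.
Then the conclusions of Theorem~\ref{thm:main} hold for every stable $\mu$.
\end{corollary}

In the first case the L\'evy measure may be singular or purely atomic, and the coordinates may be dependent.
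The rates depend only on the positive jumps.

\begin{theorem}[Polynomial and exponential rates]\label{thm:rates}
Let $\mu\notin\cN$ be stable, with $\cN$ as in Theorem~\ref{thm:main} or~\ref{thm:explicit}.
If $p\ge1$ and
\begin{equation}\label{eq:poly}
\int_{\{x_j>1\}}x_j^{p+1}\,\nu(\mathrm dx)<\infty,\qquad j\in[d],
\end{equation}
then there is $C<\infty$ such that $\|P_t(z,\cdot)-\pi\|_{\TV}\le Ct^{-p}$ for all $z$ and $t\ge C(1+|z|)$.
If, for some $\kappa>0$,
\begin{equation}\label{eq:exp}
\int_{\{x_j>1\}}\e^{\kappa x_j}\,\nu(\mathrm dx)<\infty,\qquad j\in[d],
\end{equation}
then there are $c,C>0$ such that
\begin{equation}\label{eq:exprate}
\|P_t(z,\cdot)-\pi\|_{\TV}\le C\e^{-ct},\qquad z\in\R_+^d,\quad t\ge C(1+|z|).
\end{equation}
\end{theorem}

\subsection{Exceptional networks and degenerate particle systems}

The exceptional set cannot be dropped, and the resonance hyperplanes are needed even for continuous input.

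\begin{theorem}[Failure of Harris recurrence]\label{thm:counter}
There are stable networks with irreducible $Q$ and
\begin{enumerate}
\item[(i)] $d=2$, compound Poisson input, and $V=\R^2$;
\item[(ii)] $d=4$ and Brownian input, each coordinate of which has positive variance,
\end{enumerate}
for which $Z$ is not Harris recurrent.
In both cases there are $z,z'$ with $\|P_t(z,\cdot)-P_t(z',\cdot)\|_{\TV}=1$ for all $t$.
\end{theorem}

Next consider $n\ge2$ particles $W_1\le\dots\le W_n$ with masses $m_k>0$, drifts $g_k\in\R$, and volatilities $\sigma_k\ge0$:
\begin{equation}\label{eq:particles}
W_k(t)=W_k(0)+g_kt+\sigma_kB_k(t)+\frac{\Gamma_{k-1}(t)-\Gamma_k(t)}{m_k}.
\end{equation}
Here the $B_k$ are independent standard Brownian motions, $\Gamma_0=\Gamma_n=0$, and each other $\Gamma_k$ is continuous, nondecreasing, starts at zero, and increases only when $W_k=W_{k+1}$.
Equal masses give the ranked system of competing particles.
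Unequal masses give asymmetric collisions \cite{KPS}.
Put $\bar g=\sum_km_kg_k/\sum_km_k$.

\begin{theorem}[Gaps with arbitrary ballistic ranks]\label{thm:particles}
Suppose that $\sum_{k\le i}m_k(g_k-\bar g)>0$ for $1\le i<n$.
Then, for every choice of $\sigma_1,\dots,\sigma_n\ge0$, the gap process $(W_{k+1}-W_k)_{k<n}$ is positive Harris recurrent and satisfies \eqref{eq:exprate}.
\end{theorem}

\section{Absolute continuity at a random time}\label{sec:spread}

Fix a nonzero linear functional $\ell$ and put $Y=\ell(X)$.
Let $U$ be uniform on $[1/4,3/4]$ and independent of $X$.
We say that $Y$ is \emph{spread} if the law of $(X(1),Y(U))$ is absolutely continuous with respect to $\operatorname{Law}(X(1))\otimes\Leb$.
For this it suffices that $Y(U)$ have a conditional density given some $\sigma$-field with respect to which $X(1)$ is measurable.

When $Y$ has finite variation, $Y(t)$ equals $\gamma t$ plus the sum of its jumps; we call $\gamma$ its \emph{linear drift}.

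\begin{proposition}[Criteria for spreading]\label{prop:spread}
The process $Y$ is spread in each of the following cases:
\begin{enumerate}
\item[(i)] $Y$ has no negative jumps and is not nondecreasing;
\item[(ii)] $Y$ has finite variation and nonzero linear drift;
\item[(iii)] $Y$ satisfies \eqref{eq:HW};
\item[(iv)] $\ell(\mu)$ lies outside a Lebesgue-null subset of $\R$ that depends only on $X^0$ and $\ell$.
\end{enumerate}
\end{proposition}

Cases (i) and (ii) amount to the classical existence of local times \cite[Chapter~V]{Bertoin}; we include short proofs.
Case (iv) rests on a deterministic estimate.

\subsection{Averaging over the slope}

For a square-summable real sequence $(x_j)$, set
\[
F(s,\xi):=\prod_j\e^{-\ii\xi x_js}\bigl(1-s+s\e^{\ii\xi x_j}\bigr),
\qquad
\varphi_c(\xi):=2\int_{1/4}^{3/4}\e^{\ii\xi cs}F(s,\xi)\dd s.
\]
The product converges because its factors are $1+O(\xi^2x_j^2)$.
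Each factor has modulus at most one, and
\begin{equation}\label{eq:modulus}
|F(s,\xi)|^2=\prod_j\bigl[1-2s(1-s)(1-\cos\xi x_j)\bigr].
\end{equation}

\begin{lemma}[Square integrability for almost every slope]\label{lem:slope}
For Lebesgue-almost every $c$, the function $\varphi_c$ belongs to $L^2(\R)$.
\end{lemma}

\begin{proof}
Since $|\varphi_c|\le1$, it suffices to sum over the blocks $\Delta_k=\{2^{k-1}<|\xi|\le2^k\}$, $k\ge1$.
Put $\Theta_k=\sum_j\min\{1,4^kx_j^2\}$.

\textit{Blocks with $\Theta_k>k^4$.}
Plancherel's identity in $c$ and \eqref{eq:modulus} give
\[
\int_\R|\varphi_c(\xi)|^2\dd c=\frac{8\pi}{|\xi|}\int_{1/4}^{3/4}|F(s,\xi)|^2\dd s
\le\frac{4\pi}{|\xi|}\exp\Bigl\{-\frac38\sum_j(1-\cos\xi x_j)\Bigr\}.
\]
By Lemma~\ref{lem:esseen} in Appendix~\ref{app:esseen}, the integral of the right side over $\Delta_k$ is at most $C\Theta_k^{-1/2}\le Ck^{-2}$.
By Tonelli's theorem, these blocks contribute a finite amount to $\|\varphi_c\|_2^2$ for almost every $c$.

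\textit{Blocks with $\Theta_k\le k^4$.}
Let $c_k$ be the sum of the finitely many $x_j$ with $|x_j|>2^{-k}$, and put $G(s)=\e^{\ii\xi c_ks}F(s,\xi)$ for $\xi\in\Delta_k$.
Write $\theta_j=\xi x_j$.
If $|x_j|>2^{-k}$, the corresponding factor of $G$ is $1-s+s\e^{\ii\theta_j}$, whose derivative has modulus at most $2$.
Otherwise the factor has derivative
\[
\e^{-\ii\theta_js}\bigl[\e^{\ii\theta_j}-1-\ii\theta_j-\ii\theta_js(\e^{\ii\theta_j}-1)\bigr],
\]
of modulus at most $2\theta_j^2\le2\cdot4^kx_j^2$.
Thus $|G|\le1$, and $G$ is Lipschitz with constant $2\Theta_k$.
Integration by parts gives
\[
|\varphi_c(\xi)|\le\frac{2(2+\Theta_k)}{|\xi|\,|c-c_k|},
\qquad\text{so}\qquad
\int_{\Delta_k}|\varphi_c(\xi)|^2\dd\xi\le\frac{Ck^82^{-k}}{|c-c_k|^2}.
\]
By the Borel--Cantelli lemma, almost every $c$ satisfies $|c-c_k|\ge k^{-2}$ for all large $k$.
For such $c$, these contributions are summable as well.
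\end{proof}

\subsection{Proof of the spreading criteria}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
In cases (i) and (ii) we condition on the whole path.
It suffices to show that the occupation measure $\varrho$ of $Y$ on $[0,1]$ is almost surely absolutely continuous.

\textit{Case (i).}
Put $\mathcal U(A)=\int_0^\infty\e^{-t}\Pp(Y(t)\in A)\dd t$.
The process reaches $-1$ with positive probability and passes through every level of $[-1,0]$ on the way.
The strong Markov property therefore gives $c_0>0$ with
\[
\mathcal U([x-r,x+r])\ge c_0\,\mathcal U([-r,r]),\qquad x\in[-1,0],\quad r>0.
\]
Integration in $x$ yields $\mathcal U([-r,r])\le2r/c_0$.
Hence $\E(\varrho\otimes\varrho)\{|x-x'|\le r\}\le Cr$.
The squared $L^2$ norm of $\varrho*(r^{-1}\1_{[0,r]})$ is at most $r^{-1}(\varrho\otimes\varrho)\{|x-x'|\le r\}$.
By Fatou's lemma, these mollifications are almost surely bounded in $L^2$ along a sequence $r\downarrow0$.
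Thus $\varrho$ has a density.

\textit{Case (ii).}
The path has derivative $\gamma\ne0$ at almost every time.
The set of such times is a countable union of sets on which $|Y(s)-Y(t)|\ge|\gamma||s-t|/2$.
On each of these sets the inverse of $Y$ is Lipschitz, so preimages of null sets are null.

\textit{Cases (iii) and (iv).}
Let $\cG$ be generated by the Gaussian part of $X$ at time one and by the jump vectors of $X$ on $[0,1]$, without their times.
The L\'evy--It\^o decomposition shows that $X(1)$ is $\cG$-measurable.
Let $x_j$ be the images of these jumps under $\ell$; they are square-summable.
Given $\cG$, the jump times $U_j$ are independent and uniform, and
\[
Y(s)=sY(1)+\sigma\beta(s)+\sum_jx_j\bigl(\1_{\{U_j\le s\}}-s\bigr),
\]
where $\beta$ is an independent Brownian bridge and $\sigma^2$ is the Gaussian variance of $Y$.
This is the representation of \cite{Kallenberg}.
It is immediate when there are finitely many jumps and follows in general by truncation.
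The conditional characteristic function of $Y(U)$ is therefore
\[
\Phi(\xi)=2\int_{1/4}^{3/4}\e^{\ii\xi sY(1)}\e^{-\sigma^2s(1-s)\xi^2/2}F(s,\xi)\dd s.
\]
It suffices to prove that $\Phi\in L^2(\R)$ almost surely.

Jensen's inequality, \eqref{eq:modulus}, and the product formula for Poisson measures give
\[
\E|\Phi(\xi)|^2\le2\int_{1/4}^{3/4}\e^{-2s(1-s)\psi(\xi)}\dd s\le\e^{-3\psi(\xi)/8}.
\]
This is integrable under \eqref{eq:HW}, which proves (iii).
For (iv) we may assume $\sigma=0$, since otherwise \eqref{eq:HW} holds.
Then $\Phi=\varphi_c$ with $c=\ell(X^0(1))+\ell(\mu)$, and the $x_j$ do not depend on $\mu$.
Lemma~\ref{lem:slope} and Fubini's theorem finish the proof.
\end{proof}

\subsection{Splitting an increment}

The next lemma converts spreading into a product lower bound on an interval of any prescribed length.
Let $X',X''$ be independent copies of $X$.

\begin{lemma}[Random splitting]\label{lem:split}
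Suppose that $Y$ is spread, and let $\Delta>0$.
There are an integer $n$, a bound $\rho<\infty$, a random time $S\in[0,n]$ independent of $(X',X'')$, a nonzero finite measure $\lambda$ on $\R^d$, and a compact interval $I$ of length $\Delta$ such that
\[
\Pp\Bigl(\bigl(X'(S)+X''(n-S),\,\ell(X'(S))\bigr)\in\cdot\,,\ \|X'\|_S\le\rho,\ \|X''\|_{n-S}\le\rho\Bigr)\ge\lambda\otimes\Leb_I.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the measure on the left for $n=1$, $S=U$, and a bound $\rho_0$ large enough that $\chi\ne0$.
It is dominated by the law of $(X(1),Y(U))$.
Hence it dominates a nonzero measure $f(x,u)\lambda_0(\mathrm dx)\dd u$, where $\lambda_0=\operatorname{Law}(X(1))$ and $f$ is bounded with bounded support in $u$.

For a set of pairs $(x,x')$ of positive $\lambda_0\otimes\lambda_0$-measure, the convolution $f(x,\cdot)*f(x',\cdot)$ is continuous and not identically zero.
It then exceeds a positive rational number on an interval with rational endpoints.
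By countability, one number and one interval $I_1$ work for a set of pairs of positive measure.
Thus $\chi*\chi\ge\lambda_1\otimes\Leb_{I_1}$ with $\lambda_1\ne0$.

For large $k$, the density of $\Leb_{I_1}^{*k}$ is bounded away from zero on an interval $I$ of length $\Delta$.
Therefore $\chi^{*n}\ge\lambda\otimes\Leb_I$ for $n=2k$ and some $\lambda\ne0$.
Take $n$ independent copies of $(U,X',X'')$, and concatenate the first parts and the second parts separately.
This shows that $\chi^{*n}$ is dominated by the measure in the statement, with $S$ the sum of the copies of $U$ and $\rho=n\rho_0$.
\end{proof}

\section{Joint minorization of input and content}\label{sec:minor}

Call a projection $Y$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $Y$ is nondecreasing;
\item $Y$ is nonincreasing with strictly negative linear drift;
\item $Y$ is not monotone and is spread.
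\end{itemize}
Throughout this section, $\mu$ is stable, $\mu\notin\cH$, and every projection is admissible.

\subsection{Attainable velocities and the removal of a station}

Define
\[
\cC:=\Bigl\{\mu+\Sigma u+\int x\,g(x)\,\nu(\mathrm dx):\ u\in\R^d,\ g\ge-1\text{ bounded, Borel, and zero near }0\Bigr\}.
\]
This set is convex and contains $\mu$.
Its affine hull is $\mu+V$: a linear functional $f$ is constant on $\cC$ only if it vanishes on the range of $\Sigma$ and $\nu$-almost everywhere, as one sees by taking $g=\operatorname{sgn}(f)\1_{\{|x|>\varepsilon\}}$.

\begin{lemma}[Attainable velocities]\label{lem:velocity}
For each $v\in\cC$ there is a law $\Pp^v$, absolutely continuous with respect to $\Pp$ on every finite time interval, under which $X$ is an integrable L\'evy process with mean $v$.
If a linear functional $f$ satisfies $f\le0$ on $\cC$, then $f(X)$ is nonincreasing.
\end{lemma}

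\begin{proof}
Add the drift $\Sigma u$ to the Gaussian part, and change the intensity of the jumps from $\nu$ to $(1+g)\nu$.
The first operation is a Cameron--Martin shift.
The second affects only a compound Poisson component, whose new intensity is absolutely continuous with respect to the old one.
This gives $\Pp^v$.

Suppose that $f\le0$ on $\cC$.
Since $u$ is arbitrary and $g$ may be arbitrarily large, $f(X)$ has no Gaussian part and no positive jumps.
Taking $g=-\1_{\{|x|>\varepsilon\}}$ and letting $\varepsilon\downarrow0$ gives $f(\mu)+\int|f|\dd\nu\le0$.
Thus $f(X)$ has finite variation and nonpositive linear drift.
\end{proof}

Call $J$ \emph{drainable} if $R_J^{-1}v_J<0$ for some $v\in\cC$, and \emph{inert} if $R_J^{-1}v_J\le0$ for all $v\in\cC$.
The empty set has both properties.

\begin{lemma}[Removal of one station]\label{lem:remove}
If $J$ is drainable and not inert, there are $i\in J$ and $v\in\cC$ such that, with $J'=J\setminus\{i\}$,
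\begin{equation}\label{eq:remove}
\ell_{J,i}(v)>0,\qquad R_{J'}^{-1}v_{J'}<0.
\end{equation}
In particular, $J'$ is drainable and $\ell_{J,i}(X)$ is spread.
\end{lemma}

\begin{proof}
Work in the affine space $\mu+V$.
There the interior $\cC^\circ$ of $\cC$ is convex and dense in $\cC$.
Let $\Pi$ be the polyhedron $\{v:R_J^{-1}v_J\le0\}$.
By hypothesis, $\cC^\circ$ contains a point $v^0$ with $R_J^{-1}v^0_J<0$ and a point outside $\Pi$.
Hence the open set $\cC^\circ$ meets the boundary of $\Pi$, and so contains a point $v^*$ in the relative interior of a facet.

If $\ell_{J,j}(v^*)=0$, then $\ell_{J,j}$ vanishes on this facet, because it is nonpositive on $\Pi$.
It is also negative at $v^0$.
Two such functionals would be nonconstant positive multiples of each other on $\mu+V$, which would put $\mu$ in $\cH$.
Thus exactly one index $i$ has $\ell_{J,i}(v^*)=0$.

Put $q=R_J^{-1}v^*_J$, so that $q_i=0$ and $q_{J'}<0$.
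Then $v^*_{J'}=R_{J'}q_{J'}$, that is, $R_{J'}^{-1}v^*_{J'}<0$.
A small perturbation of $v^*$ within $\cC^\circ$ satisfies \eqref{eq:remove}.
Finally, $\ell_{J,i}(X)$ has positive mean under $\Pp^v$ and negative mean under $\Pp^{v^0}$.
It is therefore not monotone under $\Pp$, and admissibility shows that it is spread.
\end{proof}

The set $[d]$ is drainable because $\mu$ is stable.
Repeated use of Lemma~\ref{lem:remove} gives a chain
\begin{equation}\label{eq:chain}
[d]=J_r\supset J_{r-1}\supset\dots\supset J_0
\end{equation}
of drainable sets, each obtained from the preceding one by removing a station as in the lemma, with $J_0$ inert.
We shall see that $J_0$ is the set named in Theorem~\ref{thm:main}.

\begin{lemma}[Emptying the inert stations]\label{lem:inert}
There is $C<\infty$ such that, almost surely, $Z^{J_0,z}(t)=0$ for all $z$ and all $t\ge C|z|$.
\end{lemma}

\begin{proof}
Write $J=J_0$ and assume $J\ne\emptyset$ and $z\ne0$.
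By Lemma~\ref{lem:velocity}, each $\ell_{J,j}(X)$ is nonincreasing.
It is not identically zero, since $J$ is drainable.
By admissibility its linear drift is $-\gamma_j<0$.
Put $\tau=\max_j\ell_{J,j}(z)/\gamma_j$.
The function
\[
\widehat L(t)=-R_J^{-1}X_J(t)-\min\{t/\tau,1\}R_J^{-1}z
\]
is nondecreasing and starts at zero, and $z+X_J(t)+R_J\widehat L(t)=(1-t/\tau)^+z$.
So $\widehat L$ is feasible.
Minimality gives $R_J^{-1}Z^{J,z}(t)\le0$ for $t\ge\tau$, and hence $Z^{J,z}(t)=0$.
\end{proof}

\subsection{The induction}

\begin{proposition}[Joint minorization]\label{prop:minor}
Let $J$ belong to the chain \eqref{eq:chain}, and let $K\subset\R_+^J$ be compact.
There are $T,\rho\in(0,\infty)$ and a nonzero finite measure $\eta$ on $\R^d\times\R_+^J$ such that
\begin{equation}\label{eq:minor}
\Pp\bigl((X(T),Z^{J,z}(T))\in\cdot\,,\ \|X\|_T\le\rho\bigr)\ge\eta,\qquad z\in K.
\end{equation}
The second marginal of $\eta$ is absolutely continuous with respect to Lebesgue measure on the face $\{z\in\R_+^J:z_{J_0}=0\}$, understood as a point mass when $J=J_0$.
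\end{proposition}

\begin{proof}
For $J=J_0$ this follows from Lemma~\ref{lem:inert}.
Let $i$, $J'$, and $v$ be as in Lemma~\ref{lem:remove}, and assume the result for $J'$.
Write $\ell=\ell_{J,i}$ and $Y=\ell(X)$, and let $|\ell|$ be the norm of $\ell$.
We have $\ell(z)=az_i+\ell'(z_{J'})$ with $a\ge1$.
Use the coordinates
\[
(y,w)=(\ell(z),z_{J'}),\qquad w\ge0,\quad y\ge\ell'(w),
\]
and let $L_i$ denote the $i$th regulator of the subnetwork $J$.
By \eqref{eq:workload},
\begin{equation}\label{eq:y}
y(t)=y(0)+Y(t)+L_i(t).
\end{equation}
If $y(0)+Y(t)\ge\ell'(Z^{J',w(0)}(t))$ on an initial time interval, then on that interval
\begin{equation}\label{eq:decouple}
L_i=0,\qquad w=Z^{J',w(0)}.
\end{equation}
Indeed, the regulator of the subnetwork $J'$, completed by $L_i=0$, then solves the problem for $J$.

We build the input from consecutive blocks.
Call an event \emph{bounded} if it depends on the input over a finite interval and the input is bounded by a constant on it.

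\medskip
\textit{Step 1: Lifting station $i$.}
We claim that there is a compact $K'\subset\R_+^{J'}$ with the following property.
For every compact set of initial states and every $H$, there are a time $t$ and a bounded event of positive probability on which $y(t)\ge H$ and $w(t)\in K'$ for all those initial states.
We call this a \emph{lift to level $H$}.

Apply Proposition~\ref{prop:dom} to $J'$ under $\Pp^v$.
Choose $m$ with $\Pp^v(M(t)\le m)\ge1/2$ for all $t$, and put $K'=\{N\le m\}$.
If $J'$ is empty, omit this requirement.
Since $\ell(v)>0$, the event $\{M(t)\le m,\ Y(t)\ge H\}$ has positive $\Pp^v$-probability for large $t$.
It therefore has positive $\Pp$-probability, and it contains a bounded event of positive probability.
On it, $y(t)\ge H$ by \eqref{eq:y}.
For large $t$ we also have $w(t)\in K'$, by Proposition~\ref{prop:compare}(iii) and \eqref{eq:dom}.
This proves the claim.
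The set $K'$ does not depend on $H$.

\medskip
\textit{Step 2: Passages without contact.}
Fix $K$; we may assume $0\in K$.
Put $D=1+\max_K\ell$.
Apply Lemma~\ref{lem:split} with $\Delta=D+a(D+1)$ to obtain $n$, $\rho_1$, $S$, $\lambda$, and $I=[\alpha,\alpha+\Delta]$.
Necessarily $|u|\le|\ell|\rho_1$ for all $u\in I$.

By the Lipschitz property, the subnetwork $J'$ started in $K'$ stays in a compact set $K''$ as long as the input is bounded by $\rho_1$.
Apply the induction hypothesis to $K''$ to obtain $T'$, $\rho'$, and $\eta'$.
Started in $K''$, the subnetwork $J'$ stays in a compact set $K'''\supseteq K''$ as long as the input is bounded by $\rho'$.
In particular, $\eta'$ is concentrated on $\{|x|\le\rho'\}\times K'''$.
Set
\[
H=|\ell|(\rho_1+\rho')+\max_{K'''}\ell'.
\]

A \emph{passage with parameter $s\in[0,n]$} consists of an input segment of duration $s$ bounded by $\rho_1$, followed by a segment of duration $T'$ bounded by $\rho'$.
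Suppose it starts from $(y,w)$ with $y\ge H$ and $w\in K'$.
By the choice of $H$, \eqref{eq:decouple} holds throughout.
Condition on the first segment, and let $\xi$ be its increment.
By the induction hypothesis, the joint law of the second increment and the final state, restricted to the stated bound, dominates the image of $\eta'$ under
\begin{equation}\label{eq:passage}
(x',w')\longmapsto\bigl(x',\ (y+\ell(\xi)+\ell(x'),\,w')\bigr).
\end{equation}

\medskip
\textit{Step 3: The initial block and the contact block.}
Choose a lift to level $H$ for the set $K$, with duration $T_1$ and event $A_1$.
Let $y_1(z)$ be the terminal value of $y$ when the initial state is $z$.
By \eqref{eq:y} and Proposition~\ref{prop:compare}(i), we have $0\le y_1(z)-y_1(0)\le\ell(z)$.
Shrink $A_1$, keeping its probability positive, so that $y_1(0)\in[H_1,H_1+1]$ for a constant $H_1\ge H$.
Then
\begin{equation}\label{eq:y1}
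H_1\le y_1(z)\le H_1+D\qquad\text{on }A_1,\text{ for all }z\in K.
\end{equation}
After a subsequent passage, the state lies in the compact set
\[
K_2=\bigl\{(y,w):w\in K''',\ \ell'(w)\le y\le H_2\bigr\},\qquad H_2:=H_1+D+|\ell|(\rho_1+\rho').
\]

Since $J$ is drainable, Lemma~\ref{lem:velocity} gives a time $t$ and a bounded event of positive probability on which $Y(t)<-H_2$.
On this event, \eqref{eq:y} forces $L_i(t)>0$ for every initial state in $K_2$.
The resulting states lie in a compact set.
Follow this segment by a lift to level $H$ for that set.
We call the combination the \emph{contact block}, and write $T_2$ for its duration and $A_2$ for its event.

For $\omega\in A_2$, let $\Lambda(y,w,\omega)>0$ be the increase of $L_i$ during the contact block started from $(y,w)\in K_2$.
Increasing $y$ by $\delta$ with $w$ fixed increases $z_i$ by $\delta/a$.
Hence parts (i) and (ii) of Proposition~\ref{prop:compare} give
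\begin{equation}\label{eq:bilip}
\frac{\tilde y-y}{a}\le\Lambda(y,w,\omega)-\Lambda(\tilde y,w,\omega)\le\tilde y-y,
\qquad y\le\tilde y,\quad (y,w),(\tilde y,w)\in K_2.
\end{equation}

\medskip
\textit{Step 4: Concatenation.}
Fix $s\in[0,n]$.
Run, in order, the initial block, a passage with parameter $s$, the contact block, and a passage with parameter $n-s$.
The total duration $T=T_1+T_2+n+2T'$ does not depend on $s$.
The input is bounded by a constant $\rho$ that also does not depend on $s$.

Let $\omega_1\in A_1$ and $\omega_2\in A_2$ be the paths in the initial and contact blocks, with increments $x_1$ and $x_2$.
Let $\xi,\xi'$ be the increments of the first segments of the two passages.
Let $(x',w')$ and $(x'',w'')$ be the variables in \eqref{eq:passage} for the two passages.
Put $\zeta=\xi+\xi'$ and $u=\ell(\xi)$.
By \eqref{eq:y} and \eqref{eq:passage}, the terminal values are
\begin{equation}\label{eq:terminal}
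\begin{aligned}
X(T)&=x_1+\zeta+x'+x_2+x'',\qquad w(T)=w'',\\
y(T)&=y_1(z)+\ell(X(T)-x_1)+\Lambda\bigl(y_1(z)+u+\ell(x'),\,w',\,\omega_2\bigr).
\end{aligned}
\end{equation}
They depend on the two first segments only through $(\zeta,u)$.

The blocks are independent.
We may therefore multiply their lower bounds, average over $s$ with the law of $S$, and apply Lemma~\ref{lem:split}.
It follows that the left side of \eqref{eq:minor} dominates the image under \eqref{eq:terminal} of $\mathsf m\otimes\Leb_I$.
Here $\Leb_I$ governs $u$, and the nonzero finite measure
\[
\mathsf m=\Pp|_{A_1}\otimes\Pp|_{A_2}\otimes\lambda\otimes\eta'\otimes\eta'
\]
governs $\theta=(\omega_1,\omega_2,\zeta,(x',w'),(x'',w''))$.

\medskip
\textit{Step 5: A common interval.}
Fix $\theta$, which determines $X(T)$ and $w(T)$.
Substitute $\tilde u=y_1(z)+u$.
By \eqref{eq:y1}, for every $z\in K$ the range of $\tilde u$ contains
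\[
I^*=[H_1+D+\alpha,\ H_1+\alpha+\Delta],
\]
an interval of length $a(D+1)$.
The function $h(\tilde u)=\Lambda(\tilde u+\ell(x'),w',\omega_2)$ on $I^*$ does not depend on $z$.
Let $h_*$ be its value at the right endpoint.
By \eqref{eq:bilip}, $h$ is one-Lipschitz and its range contains $[h_*,h_*+D+1]$.
A one-Lipschitz map does not increase Lebesgue measure.
Hence the image of $\Leb_{I^*}$ under $h$ dominates Lebesgue measure on $[h_*,h_*+D+1]$.

Using \eqref{eq:y1} once more, the image of $\Leb_I$ under $u\mapsto y(T)$ dominates Lebesgue measure on
\[
I_\theta=\ell(X(T)-x_1)+H_1+D+h_*+[0,1].
\]
This interval does not depend on $z$.
Let $\eta$ be the image of $\mathsf m(\mathrm d\theta)\Leb_{I_\theta}(\mathrm dy)$ under $(\theta,y)\mapsto(X(T),(y,w''))$.
Then \eqref{eq:minor} holds.
Under this measure, $w''$ is absolutely continuous on the face of $J'$ by induction, and $y$ has a density given $\theta$.
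The linear change of coordinates from $(y,w)$ to $z$ gives the last assertion.
\end{proof}

\section{Harris recurrence and convergence rates}\label{sec:harris}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:explicit}, and~\ref{thm:rates}]
\textit{The exceptional set.}
Let $\cN$ be the union of $\cH$ and, for each projection, the following two sets: the means excluded by Proposition~\ref{prop:spread}(iv), and, if the projection has finite variation, the hyperplane on which its linear drift vanishes.
This is a null set, and every projection is admissible for $\mu\notin\cN$.

A projection with no negative jumps is admissible for every $\mu$.
Indeed, it is nondecreasing, or a strictly decreasing linear function, or not monotone and covered by Proposition~\ref{prop:spread}(i).
A projection with infinite variation satisfying \eqref{eq:HW} is admissible for every $\mu$ by part (iii).
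A projection with finite variation is admissible off one hyperplane by part (ii).
This gives the sets in Theorem~\ref{thm:explicit}.
In all cases the standing assumptions of Section~\ref{sec:minor} hold for stable $\mu\notin\cN$.

\medskip
\textit{A coupling.}
Take $N$ and $M_\infty$ from Proposition~\ref{prop:dom} with $J=[d]$.
For $t\ge N(z)$, the variable $N(Z(t))$ is stochastically at most $M_\infty$.
By weak convergence, the same bound holds for $N$ under $\pi$.
Choose $m$ with $\Pp(M_\infty\le m)\ge1/2$, and apply Proposition~\ref{prop:minor} with $J=[d]$ and $K=\{N\le m\}$.
This gives $T,\varepsilon>0$ and a probability measure $\pi_0$, proportional to the second marginal of $\eta$, such that
\begin{equation}\label{eq:doeblin}
P_t(z,\cdot)\ge\varepsilon\pi_0,\qquad t\ge N(z)+T.
\end{equation}

Start one copy at $z$ and another at $z'\sim\pi$, and proceed in rounds.
Let $\tau_{k-1}$ be the larger value of $N$ at the two states from which round $k$ starts.
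The round lasts $\tau_{k-1}+T$.
Given the past, each copy follows the law of $Z$ during the round.
By \eqref{eq:doeblin}, the two segments can be coupled so that their endpoints agree with probability at least $\varepsilon$.
After the first successful round, whose number we call $G$, run the copies together.
Since the duration of each round is fixed at its start, both copies are Markov with semigroup $P_t$.

We have $\Pp(G\ge k)\le(1-\varepsilon)^{k-1}$.
Given the first $k-1$ rounds, the probability that $\tau_k>r$ is at most $2\Pp(M_\infty>r)$.
The copies agree from time $N(z)+\vartheta$ onward, where
\[
\vartheta=T+N(z')+\sum_{k\ge1}(T+\tau_k)\1_{\{G\ge k\}}<\infty.
\]
Consequently
\begin{equation}\label{eq:coupling}
\|P_t(z,\cdot)-\pi\|_{\TV}\le\Pp(\vartheta>t-N(z))\longrightarrow0.
\end{equation}

\medskip
\textit{Rates.}
Under \eqref{eq:poly}, we have $\E[(T+\tau_k)^p;G\ge k]\le C(1-\varepsilon)^{k-1}$.
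By Minkowski's inequality, $\E\vartheta^p$ is bounded uniformly in $z$.

Under \eqref{eq:exp}, the conditional expectation of $\e^{2c(T+\tau_k)}$ is bounded by a constant $b(c)$, and $b(c)\to1$ as $c\downarrow0$.
The Cauchy--Schwarz inequality gives
\[
\E\e^{c\vartheta}\le C\sum_{k\ge1}b(c)^{k/2}(1-\varepsilon)^{(k-1)/2},
\]
which is finite for small $c$, uniformly in $z$.
For $t\ge2N(z)$, Markov's inequality in \eqref{eq:coupling} gives both rates.

\medskip
\textit{Harris recurrence.}
Let $\pi(A)>0$, and let $f(z)$ be the probability that $Z$ started at $z$ spends infinite time in $A$.
Then $P_tf=f$, so \eqref{eq:coupling} shows that $f$ is constant.
By L\'evy's zero--one law, the constant is $0$ or $1$.
Under $\pi$, the expected fraction of $[0,t]$ spent in $A$ equals $\pi(A)$ for all $t$.
The constant therefore cannot be $0$.

\medskip
\textit{The invariant law.}
Lemma~\ref{lem:inert} and Proposition~\ref{prop:compare}(iii) show that $Z_{J_0}(t)=0$ for all large $t$, so $\pi(z_{J_0}=0)=1$.
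By \eqref{eq:doeblin} and \eqref{eq:coupling}, $\pi\ge\varepsilon\pi_0$, and $\pi_0$ is absolutely continuous on this face.
In particular, no station outside $J_0$ is empty $\pi$-almost surely.
\end{proof}

\section{Counterexamples and particle systems}\label{sec:examples}

\subsection{Stable networks that are not Harris recurrent}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In each case we find states $z,z'$ and a Borel set $A$ such that the process from $z$ never leaves $A$ and the process from $z'$ never enters it.
This gives the assertion on total variation.
It also rules out Harris recurrence, since one of $A$ and its complement has positive mass under any nonzero reference measure.

\textit{Part (i).}
Let $Q_{12}=Q_{21}=1/2$ and $Q_{11}=Q_{22}=0$.
Let $X$ jump by $(-3,2)$ and by $(2,-3)$, each at rate one, and be constant between jumps.
Then $R^{-1}\mu=(-2,-2)$.
The first jump sends $z$ to
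\[
\bigl((z_1-3)^+,\ z_2+2-\tfrac12(3-z_1)^+\bigr),
\]
whose second coordinate is positive.
The other jump acts symmetrically.
Thus $A=\mathbb Q^2\cap\R_+^2$ is invariant.

Now let $z=q+\sqrt2\,r$ with $q,r\in\mathbb Q^2$, $r\ge0$, and $r\ne0$.
The first jump preserves this form, since it either leaves $r$ unchanged or replaces it by $(0,r_2+r_1/2)$.
So does the second jump.
Hence the process started at $(\sqrt2,0)$ never enters $A$.

\medskip
\textit{Part (ii).}
Let $B$ be a standard Brownian motion, let $\epsilon=(1,1,-1,-1)$, and put
\[
X(t)=\epsilon B(t)-(1,1,1,1)t,\qquad
Q=\frac18\begin{pmatrix}0&0&2&1\\0&0&1&2\\2&1&0&0\\1&2&0&0\end{pmatrix}.
\]
The row sums of $Q$ are $3/8$, so every coordinate of $R^{-1}\mu$ equals $-8/5$.
By symmetry and uniqueness, the set $A=\{z_1=z_2,\ z_3=z_4\}$ is invariant.
We show that the process started at $(2,1,1,1)$ never enters it.

First, almost surely there is no time $t>0$ at which the set $J$ of empty stations meets both $\{1,2\}$ and $\{3,4\}$.
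We adapt an argument from \cite{IK}, credited there to Fernholz and Ruf.
At such a time, for $s<t$ close to $t$, the regulators outside $J$ are constant on $[s,t]$.
Therefore
\[
R_J^{-1}(X_J(t)-X_J(s))=-R_J^{-1}Z_J(s)-(L_J(t)-L_J(s))\le0.
\]
Each coordinate of $R_J^{-1}\epsilon_J$ is within $3/5$ of the corresponding coordinate of $\epsilon_J$, and the row sums of $R_J^{-1}$ are at most $8/5$.
Using one station from each pair, we obtain $|B(t)-B(s)|\le4(t-s)$.
Almost surely, Brownian motion satisfies a one-sided Lipschitz bound of this kind at no time \cite[Theorem~2.9.18, after time reversal]{KS}.

By compactness, every bounded time interval can therefore be split into finitely many intervals, on each of which both stations of one pair are nonempty.
Put $u=Z_1-Z_2$ and $v=Z_3-Z_4$.
On an interval where stations $3$ and $4$ are nonempty, $Z_1$ and $Z_2$ are one-dimensional reflections of the same path.
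If $u\ge0$ initially, then $u$ is nonnegative and nonincreasing there.
Moreover, $\mathrm du=\mathrm d(L_1-L_2)$ and $\mathrm dv=-\mathrm du/8$.
Thus $v$ is nondecreasing and $v+u/8$ is constant.
The other intervals are symmetric.
Starting from $(u,v)=(1,0)$, the pair therefore stays in $\R_+^2\setminus\{0\}$.
\end{proof}

\subsection{Gaps between colliding particles}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
The gaps solve \eqref{eq:sp} with $L_k=(m_k^{-1}+m_{k+1}^{-1})\Gamma_k$ and
\[
X_k(t)=(g_{k+1}-g_k)t+\sigma_{k+1}B_{k+1}(t)-\sigma_kB_k(t).
\]
For $n=2$ we have $Q=0$.
For $n\ge3$, the matrix $Q$ is tridiagonal and irreducible, and its columns sum to one except for the first and last, whose sums are smaller.
Its spectral radius is therefore less than one.

Let $\{a,\dots,b-1\}$ be a maximal run of consecutive indices in $J$, and write $x_k=u_{k+1}-u_k$.
Let $\bar u_{[r,s]}$ be the mass-weighted average of $u_r,\dots,u_s$.
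Direct substitution shows that, for $a\le i<b$, the functional $\ell_{J,i}(x)$ is a positive multiple of
\begin{equation}\label{eq:particlefunctional}
f_i(u)=\sum_{k=a}^im_k(\bar u_{[a,b]}-u_k).
\end{equation}
In particular, the hypothesis of the theorem is the stability condition.
Call particle $k$ \emph{ballistic} if $\sigma_k=0$.

\medskip
\textit{Case 1: $g_k<g_{k+1}$ whenever $k$ and $k+1$ are both ballistic.}
We show that $\mu\notin\cH$; Theorems~\ref{thm:explicit} and~\ref{thm:rates} then apply.
Functionals from different runs involve disjoint sets of particles, so they produce no resonance.
Let $i<j$ lie in one run.
Let $p<q<m$ be the total masses of the particles in $[a,i]$, $[a,j]$, and $[a,b]$.
The ratio of the coefficients of $u_k$ in $f_i$ and $f_j$ is
\[
\frac{m-p}{m-q}>1\quad(k\le i),\qquad
-\frac{p}{m-q}<0\quad(i<k\le j),\qquad
\frac pq<1\quad(k>j).
\]
A resonance therefore requires that the non-ballistic particles of $[a,b]$ all lie in $[a,i]$, or all lie in $[j+1,b]$.

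In the second case, the particles $a,\dots,j$ are ballistic.
The resonance equation $f_i(g)=(p/q)f_j(g)$ reads $\bar g_{[a,i]}=\bar g_{[a,j]}$.
This is impossible, because $g_a<\dots<g_j$.
The first case is symmetric.

\medskip
\textit{Case 2: $k$ and $k+1$ are ballistic and $g_k\ge g_{k+1}$, for some $k$.}
We use induction on $n$; a single particle has no gaps.
The gap $Z_k$ is the one-dimensional reflection of a continuous nonincreasing path.
Once it is zero, it stays zero.
From then on, by \eqref{eq:particles}, the two particles move as one ballistic particle with mass $m_k+m_{k+1}$ and drift $\bar g_{[k,k+1]}$.
The merged system satisfies the hypothesis of the theorem.
By induction it satisfies \eqref{eq:exprate}, and its invariant law, placed on $\{z_k=0\}$, is $\pi$.

Put $\ell=\ell_{[n-1],k}$.
If $Z_k(t)>0$, then $L_k(t)=0$, and \eqref{eq:workload} gives $\ell(z)+\ell(X(t))\ge0$.
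The process $\ell(X)$ is a possibly degenerate Brownian motion with negative drift.
Hence $\Pp(Z_k(t)>0)\le C\e^{-ct}$ for $t\ge C|z|$.
By Proposition~\ref{prop:dom}, for each fixed $\delta>0$ the probability that $|Z(t)|>\delta t$ satisfies a bound of the same form.
Choose $\delta$ small and apply the bound for the merged system on $[t,2t]$.
This proves \eqref{eq:exprate}.
Harris recurrence follows as in Section~\ref{sec:harris}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The load condition alone does not make a L\'evy-driven network Harris recurrent, but for every input it does so outside a null set of mean vectors.
Changing the service speeds changes only the mean of the net input.
Theorem~\ref{thm:main} thus says that failure of the Harris property requires exact tuning of the parameters.
The counterexamples show two forms of such tuning: an input confined to a lattice, and stations that respond to the noise in exactly the same way.

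Our conditions are sufficient and not necessary.
For example, the feedforward and subordinator networks of \cite{Kella96,Kella97} converge in total variation even at resonant means, as do the particle systems of Theorem~\ref{thm:particles}.
We have not determined which exceptional means actually fail for a given network.
We also do not know whether, for every input, they can be covered by countably many hyperplanes.

\appendix

\section{Pathwise comparison and domination}\label{app:path}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For (i), the function $L^{J,z}$ is feasible for $z'$, and $L^{J,z'}+R_J^{-1}(z'-z)$ is feasible for $z$.

For (ii), part (i) gives $Q_JL^{J,z}\ge Q_JL^{J,z'}$.
Thus the expression in brackets in \eqref{eq:fixed} for $z$ exceeds the one for $z'$ by at least $\delta$.
The supremum for $z'$ is positive, so the positive parts may be dropped.

For (iii), write $L=L^{J,z}$ and $E=R_{J'}^{-1}Q_{J',J\setminus J'}L_{J\setminus J'}$, which is nonnegative and nondecreasing.
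The pair $((Z^{J,z})_{J'},L_{J'})$ solves the problem for $J'$ with input $X_{J'}-R_{J'}E$.
For this input, $L^{J',z_{J'}}+E$ is feasible.
Hence $L_{J'}-E\le L^{J',z_{J'}}$.
Adding $R_{J'}^{-1}(z_{J'}+X_{J'})$ to both sides gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Drop $J$ from the notation.
Choose $\theta=v+(\varepsilon,\dots,\varepsilon)$ with $\varepsilon>0$ so small that $b:=-R^{-1}\theta>0$.
Let $\widetilde Z_j(t)=X_j(t)-\theta_jt+\widetilde L_j(t)$ be the one-dimensional reflection of $X_j(t)-\theta_jt$ started at zero.
For $\tau=N(z)$, put
\[
\widehat L(t)=R^{-1}\widetilde L(t)+bt-\min\{t/\tau,1\}R^{-1}z,
\]
omitting the last term if $z=0$.
This function is nondecreasing because $R^{-1}z\le\tau b$.
Moreover,
\[
z+X(t)+R\widehat L(t)=\widetilde Z(t)+(1-t/\tau)^+z\ge0.
\]
Minimality gives $R^{-1}Z(t)\le R^{-1}\widetilde Z(t)+(1-t/\tau)^+R^{-1}z$.
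This is the first bound in \eqref{eq:dom}, with $M(t)=N(\widetilde Z(t))$.

By time reversal, $\widetilde Z(t)$ has the law of $(\sup_{s\le t}[X_j(s)-\theta_js])_j$.
Let $M_\infty$ be the value of $N$ at the vector of suprema over all $s\ge0$.
It is finite by the law of large numbers, and the second bound in \eqref{eq:dom} follows.

For the moments, split $X_j(s)-\theta_js$ into two L\'evy processes with mean $-\varepsilon/2$.
The first consists of the jumps larger than one and a linear term.
The second has jumps bounded above, so its supremum has an exponential moment.
By the Pollaczek--Khinchine formula \cite[Chapter~VIII]{Asmussen}, the supremum of the first is a geometric sum of independent variables with the integrated-tail law of the jumps.
This sum has a finite $p$th moment under \eqref{eq:poly}, and a finite exponential moment under \eqref{eq:exp}.
\end{proof}

\section{A concentration estimate}\label{app:esseen}

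The following is a form of Esseen's estimate \cite{Esseen}.

\begin{lemma}[Concentration integral]\label{lem:esseen}
There is an absolute constant $C$ such that, if $r>0$ and $\Theta=\sum_j\min\{1,r^2x_j^2\}\in(0,\infty)$, then
\[
\frac1r\int_{-r}^r\exp\Bigl\{-\frac38\sum_j(1-\cos\xi x_j)\Bigr\}\dd\xi\le C\Theta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Discard the zero terms and put $\lambda_j=\min\{1,r^2x_j^2\}$.
By Jensen's inequality with weights $\lambda_j/\Theta$, it suffices to bound
\[
\frac1r\int_{-r}^r\exp\Bigl\{-\frac{3\Theta}{8\lambda_j}(1-\cos\xi x_j)\Bigr\}\dd\xi
\]
uniformly in $j$.
If $r|x_j|\le1$, then $(1-\cos\xi x_j)/\lambda_j\ge\xi^2/(4r^2)$, and a Gaussian integral gives the bound.
If $r|x_j|>1$, then $\lambda_j=1$.
After the substitution $\theta=\xi x_j$, the range is covered by at most $2r|x_j|$ periods.
The integral over each period is at most $C\Theta^{-1/2}$, since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$.
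\end{proof}

\end{document}
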